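\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the inelasticity of overtaking collisions of solitary waves\\
for the improved Boussinesq equation}
\author{Claude}
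\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that overtaking collisions of two solitary waves of the improved
Boussinesq equation are inelastic {\it for every pair of speeds}.
A solution which converges to the sum of the two waves as $t\to-\infty$,
at the rate set by the overlap of their tails, cannot converge to such a sum
as $t\to+\infty$. For spectrally stable waves, any exponential rate of
convergence in the past is enough. Neither wave is assumed to be small.

The proof detects a wave that runs backwards. If nothing is left behind
after the collision, then a Laplace transform of the solution has no pole at
the corresponding exponent. This produces a special solution of the equation
linearized at the faster wave. We continue that solution to the complex poles of
the wave profile and exclude it by the maximum principle and one
explicit integral. Head-on collisions are not covered.
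\end{abstract}

\section{Introduction}

Solitary waves of an integrable equation collide elastically: they emerge
with their original shapes and leave nothing behind. This is the case for the
classical Boussinesq equation $u_{tt}-u_{xx}-u_{xxxx}=(u^2)_{xx}$,
by the work of Hirota \cite{Hi} and Zakharov \cite{Za}. That equation is
linearly ill posed, and in models of lattices, elastic rods and plasmas it is
commonly replaced by the {\it improved Boussinesq equation}
\begin{equation}\label{ib}
u_{tt}-u_{xx}-u_{xxtt}=(u^2)_{xx},\qquad x\in\R .
\end{equation}
The computations of Bogolubsky \cite{Bo} and of Iskandar and Jain \cite{IJ}
indicated that collisions for \eqref{ib} are inelastic. We know of
no proof of this, for any pair of speeds.

The closest rigorous results concern equations of first order in time.
Martel and Merle proved inelasticity for the quartic KdV equation when
one soliton is small \cite{MM1}, and later for an explicit range of
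speeds \cite{MM2}. Mu\~noz \cite{Mu} treated general nonlinearities with small
solitons. For the BBM equation, where inelasticity was observed numerically in
\cite{BPS}, Martel, Merle and Mizumachi \cite{MMM} treated the collision
of a large and a small wave. These works rely on the variational stability of
solitary waves. For \eqref{ib} this tool is missing, since the waves
are not constrained minimizers of the energy; see Pego and Weinstein \cite{PW}.

In this paper we treat overtaking collisions for \eqref{ib} with arbitrary
speeds $1<c_1<c_2$. Let $R_1$, $R_2$ be the two waves, and let $e^{\sigma t}$ be
the size of $R_1R_2$ as $t\to-\infty$. Our main result states that if
\[
u=R_1+R_2+O(e^{\sigma t}),\qquad t\to-\infty,
\]
and $u$ stays bounded, then $u$ does not tend to zero behind the two waves as
$t\to+\infty$.

Let us outline the argument. Long before the collision, the faster wave is
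perturbed by the exponential tail of the slower one. The response has the
form $e^{\sigma t}V(x-c_2t)$. To the left of the faster wave, $V$ is a
combination of three modes, and one of them runs backwards.
We show that the amplitude of this mode must vanish if the collision is elastic.
The idea of reading off inelasticity from a tail that is incompatible with the
behavior at the other end of time is due to Martel and Merle \cite{MM2}.

The main difficulty is to prove that this amplitude never vanishes.
The function $V$ solves a fourth order equation with two parameters,
for which we have no explicit solutions. We compare the
continuations of $V$ to two horizontal lines through the poles of the wave
profile. On these lines the potential becomes repulsive, and a suitable
difference of the two continuations is given by series with coefficients of one sign.
This difference also satisfies an exact integral identity, and the two facts
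force it to vanish. Then $V$ is elementary, which is excluded by a short
computation. The last step is in the spirit of the connection between
reflectionless potentials and trivial monodromy \cite{DG}.

Section~\ref{s-res} contains the statements. In Section~\ref{s-decay} we derive
spatial decay from the absence of radiation, and in Section~\ref{s-prof} we
construct $V$. Sections~\ref{s-cx} and \ref{s-pos} show that the backward wave
is present. In Appendix~\ref{s-rate} we obtain the rate $e^{\sigma t}$ for
spectrally stable waves.

\section{Main results}\label{s-res}

\subsection*{Model}
Let $K=(1-\p_x^2)^{-1}$ be the convolution with $\frac12e^{-|x|}$, and let
$B=\p_x^2K=K-1$. We write \eqref{ib} as the system
\begin{equation}\label{sys}
u_t=q_x,\qquad q_t=\p_xK(u+u^2),
\end{equation}
which is an ordinary differential equation in $H^1\times H^2$.
By a {\it solution} we mean a real-valued $\Psi=(u,q)\in C^1(\R,H^1\times H^2)$
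satisfying \eqref{sys}. Then
\begin{equation}\label{ode}
u_{tt}=B(u+u^2).
\end{equation}
We write $\norm{\cdot}$ for the norm of $L^2(\R)$. For an interval $I$, we set
$\norm{\Psi}_I=\norm{u}_{H^1(I)}+\norm{q}_{H^1(I)}$.

The linear equation $u_{tt}=Bu$ has the solutions $e^{\lambda x\pm\Omega(\lambda)t}$,
where
\[
\Omega(\lambda)=\lambda(1-\lambda^2)^{-1/2},\qquad 0<\Re\lambda<1,
\]
with the principal branch of the root.

\subsection*{Solitary waves and the main theorem}
For $c>1$, the solitary wave of speed $c$ is $u=\varphi_c(x-ct)$, $q=-cu$, where
\[
\varphi_c(y)=\tfrac32(c^2-1)\sech^2(\kappa_cy/2),\qquad \kappa_c=\sqrt{1-c^{-2}} .
\]
Note that $\Omega(\kappa_c)=c\kappa_c$. Fix $1<c_1<c_2$ and denote
\[
\kappa_j=\kappa_{c_j},\qquad R_j(x,t)=\varphi_{c_j}(x-c_jt),\qquad
z=u-R_1-R_2,\qquad \sigma=\kappa_1(c_2-c_1).
\]
Since $c_1\ne c_2$, arbitrary initial positions of the two waves reduce to this
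case by a translation of $x$ and $t$. The norm $\norm{R_1R_2}_{H^1}$ is of exact order
$e^{\sigma t}$ as $t\to-\infty$. Our hypothesis on the past is that the error is
no larger.

\begin{assumption}\label{A}
$\norm{z(t)}_{H^1}+\norm{z_t(t)}_{H^1}\le Ce^{\sigma t}$ for $t\le0$.
\end{assumption}

\begin{definition}
The wave $\varphi_c$ is {\it spectrally stable} if the equation
$(\lambda-c\p_y)^2w=B((1+2\varphi_c)w)$ has no nonzero solution $w\in L^2$
with $\Re\lambda>0$.
\end{definition}

\begin{proposition}\label{p-rate}
Let $\varphi_{c_1}$ and $\varphi_{c_2}$ be spectrally stable. If
$\norm{z(t)}_{H^1}+\norm{z_t(t)}_{H^1}=O(e^{\theta t})$ as $t\to-\infty$ for some
$\theta>0$, then Assumption~\ref{A} holds.
\end{proposition}

We prove this in Appendix~\ref{s-rate}. Define $\mu_0\in(0,1)$ and $c_0$ by
\begin{equation}\label{mu0}
c_2\mu_0+\Omega(\mu_0)=\sigma,\qquad c_0=\Omega(\mu_0)/\mu_0=(1-\mu_0^2)^{-1/2}.
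\end{equation}
The function $c_2\mu+\Omega(\mu)$ increases and exceeds $\sigma$ at $\mu=\kappa_1$.
Hence $\mu_0<\kappa_1$ and $1<c_0<c_1$. The {\it backward wave} is
$e^{\mu_0x+\Omega(\mu_0)t}=e^{\sigma t}e^{\mu_0(x-c_2t)}$.

\begin{theorem}[Main Theorem]\label{main}
Let $1<c_1<c_2$. Let $\Psi$ be a solution that satisfies Assumption~\ref{A},
with $\sup_{t\ge0}\norm{\Psi(t)}_\R<\infty$. Then
\[
\limsup_{t\to+\infty}\norm{\Psi(t)}_{(-\infty,vt)}>0\qquad\text{for every }v>c_0 .
\]
\end{theorem}

Taking $v\in(c_0,c_1)$, we obtain the following.

\begin{corollary}\label{cor}
Let $1<c_1<c_2$. No solution satisfying Assumption~\ref{A} converges in
$H^1\times H^1$, as $t\to+\infty$, to a finite sum of translated solitary waves
with speeds $\ge c_1$. In particular, the collision is not elastic.
If the two incoming waves are spectrally stable, Assumption~\ref{A} may be replaced
by convergence at any exponential rate.
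\end{corollary}

\begin{remark}
\begin{enumerate}
\item No rate of convergence is required as $t\to+\infty$.
The case of two waves moving to the left follows by reflection.
\item Theorem~\ref{main} uses no spectral hypothesis. For the spectral problem
at small amplitude, see \cite{PW}. We do not prove spectral stability
for all $c$, and we do not construct the incoming solution.
\item Two cases remain outside our result: head-on collisions, and solutions that
converge as $t\to-\infty$ without the rates assumed above.
\end{enumerate}
\end{remark}

We prove Theorem~\ref{main} by contradiction. In Sections~\ref{s-decay} and
\ref{s-prof} we assume its hypotheses and suppose that
\begin{equation}\label{norad}
\norm{\Psi(t)}_{(-\infty,vt)}\to0\quad\text{as }t\to+\infty,\qquad\text{for some }v>c_0.
\end{equation}
We fix $b\in(\mu_0,\kappa_1)$ such that $\Omega(b)<bv$.

\section{Decay behind the waves}\label{s-decay}

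Denote $\norm{f}_{a,x_0}=\norm{e^{-a(x-x_0)}f}$, and let $L^2_a$ be the
corresponding space. For $0\le a<1$ the operator $B$ is bounded on $L^2_a$.
Let $S(t)$ be the group $(f,f_t)|_{t=0}\mapsto(f,f_t)$ of the equation $f_{tt}=Bf$.

\begin{lemma}\label{l-free}
Let $0<a<1$. Then $0<\Re\Omega(a+ik)\le\Omega(a)$ for $k\in\R$. For every $v'\in\R$,
\begin{equation}\label{free}
\norm{S(t-\tau)F}_{a,v't}\le C_a\,e^{-(av'-\Omega(a))(\tau-t)}\norm{F}_{a,v'\tau},
\qquad t\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda=a+ik$ with $k>0$, we have $\arg(1-\lambda^2)\in(-\pi/2,0)$.
Hence $\Omega'(\lambda)=(1-\lambda^2)^{-3/2}$ has positive imaginary part, and
$\Re\Omega(a+ik)$ decreases in $k>0$. It is even in $k$ and tends to $0$ at infinity.
This proves the first claim.

On $L^2_a$, the entries of $S(t)$ are the multipliers $\cosh t\Omega$ and
$\Omega^{\pm1}\sinh t\Omega$ on the line $\Re\lambda=a$. On this line
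$|\Omega|$ is bounded above and below. Thus the norm of $S(t)$ is at most
$C_ae^{\Omega(a)|t|}$, which gives \eqref{free}.
\end{proof}

\begin{lemma}\label{l-future}
$u(t),u_t(t)\in L^2_b$ for all $t\in\R$, with locally bounded norms.
\end{lemma}

\begin{proof}
{\bf Step 1: Some exponential decay.}
We use the monotonicity argument of Martel and Merle \cite{MM0}. Set
\[
e=\tfrac12(u^2+q^2+q_x^2)+\tfrac13u^3,\qquad P=K(u+u^2).
\]
Then \eqref{sys} gives $e_t=(qP)_x$. Fix $v_1\in(1,v)$, and choose small
$\varepsilon,\eta>0$ with $v_1(1-2\eta/3)(1-\varepsilon/2)\ge(1+\eta)^2$.
By \eqref{norad}, there is $T$ such that $|u|\le\eta$ for $x\le vt$, $t\ge T$.
For $t_0\ge T$ and $M\ge0$, put
\[
x_*(t)=vt_0-M+v_1(t-t_0),\qquad
\varpi=\big(1+e^{\varepsilon(x-x_*(t))}\big)^{-1},\qquad
E(t)=\int\varpi\,e\,dx .
\]
The weight $\rho=-\varpi_x>0$ satisfies $|\rho_x|\le\varepsilon\rho$. By Young's inequality,
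the norm of $K$ on $L^2(\rho\,dx)$ is at most $(1-\varepsilon/2)^{-1}$. Therefore
\[
E'=\int\rho\,(v_1e+qP)\,dx\ge\int\rho\Big(v_1e-\frac{q^2+(u+u^2)^2}{2-\varepsilon}\Big)dx .
\]
The last integrand is nonnegative for $x\le vt$, and it is at least $-C\rho u^2$
elsewhere. Hence
\[
E'(t)\ge-Ce^{-\varepsilon(M+(v-v_1)(t-t_0))},\qquad t\ge t_0 .
\]
By \eqref{norad}, $E(t)\to0$ as $t\to+\infty$. So $E(t_0)\le Ce^{-\varepsilon M}$.
The region $x>vt_0$ contributes $O(e^{-\varepsilon M})$ to $E(t_0)$, and we get
\[
\int_{x<vt_0-M}(u^2+u_t^2)(x,t_0)\,dx\le Ce^{-\varepsilon M},\qquad t_0\ge T,\quad M\ge0 .
\]
Consequently $\sup_{t\ge T}\norm{(u,u_t)(t)}_{a,vt}<\infty$ for some $a\in(0,b)$.
We have $\Omega(a)<av$, because $\Omega(\mu)/\mu$ increases.

{\bf Step 2: Improvement of the exponent.}
For $d\in\{a,b\}$, let $Z_d$ be the space of functions with
$\sup_{t\ge T}\norm{f(t)}_{d,vt}<\infty$. By \eqref{free}, the operator
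\[
(\mathcal Gf)(t)=-\int_t^\infty S(t-\tau)\big(0,Bf(\tau)\big)\,d\tau
\]
is bounded from $Z_d$ to $Z_d\times Z_d$, uniformly in $T$. Apply Duhamel's
formula to \eqref{ode} on $[t,\tau]$ and let $\tau\to+\infty$.
By Step~1 and \eqref{free}, this gives $(u,u_t)=\mathcal G(u^2)$ in $Z_a\times Z_a$.

Write $u^2=hu+f_0$, where $h=u\mathbf 1_{x<vt}$ and
$f_0=u^2\mathbf 1_{x\ge vt}\in Z_a\cap Z_b$. After increasing $T$, the function $h$
is as small in $L^\infty$ as we wish. Then the Neumann series for the linear equation
$(f,g)=\mathcal G(hf+f_0)$ converges in both spaces. Its sum is the unique solution
in $Z_a\times Z_a$, namely $(u,u_t)$. Hence $u,u_t\in Z_b$.

Finally, $u$ solves the linear equation $f_{tt}=B((1+u)f)$, which is well posed in
$L^2$ and in $L^2\cap L^2_b$. This extends the conclusion to all $t$.
\end{proof}

From now on we write
\[
c=c_2,\qquad\kappa=\kappa_2,\qquad\varphi=\varphi_{c_2},\qquad y=x-ct,\qquad A=6(c_1^2-1).
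\]
The error $z$ satisfies
\begin{equation}\label{z}
z_{tt}=Bz+BN,\qquad N=2(R_1+R_2)z+2R_1R_2+z^2 .
\end{equation}
Since $R_1=\varphi_{c_1}(y+(c_2-c_1)t)$, we have
\begin{equation}\label{tail}
0<e^{-\sigma t}R_1\le Ae^{\kappa_1y},\qquad
e^{-\sigma t}R_1\to Ae^{\kappa_1y}\quad\text{as }t\to-\infty\text{ with $y$ fixed}.
\end{equation}

\begin{lemma}\label{l-past}
$\sup_{t\le0}\norm{(z,z_t)(t)}_{b,ct}<\infty$.
\end{lemma}

\begin{proof}
The norms are locally bounded, by Lemma~\ref{l-future} and the inequality $b<\kappa_1$.
The functions $e^{-by}R_j$ are bounded for $t\le0$. So Assumption~\ref{A} and
\eqref{tail} give
$\norm{N(t)}_{b,ct}\le Ce^{\sigma t}(1+\norm{z(t)}_{b,ct})$.
Since $\Omega(b)<bc$, the claim follows from Duhamel's formula on $[t,0]$,
the bound \eqref{free} with $v'=c$, and Gronwall's inequality.
\end{proof}

\section{The limiting profile}\label{s-prof}

\begin{proposition}\label{p-prof}
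There is a function $V$ such that $V-Ae^{\kappa_1y}\in L^2(\R)$,
\begin{equation}\label{V}
(\sigma-c\p_y)^2(1-\p_y^2)V=\p_y^2\big((1+2\varphi)V\big),
\end{equation}
and
\begin{equation}\label{orth}
\int_\R e^{-\mu_0y}\varphi V\,dy=0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: The equation.}
Set $\zeta(y,t)=e^{-\sigma t}z(y+ct,t)$. By Assumption~\ref{A}, both $\zeta$ and
$\zeta_t$ are bounded in $L^2$ for $t\le0$. Consider the Abel means
\[
w_\varepsilon=\varepsilon\int_{-\infty}^0e^{\varepsilon t}\zeta(\cdot,t)\,dt,
\]
and let $w$ be a weak limit of $w_\varepsilon$ in $L^2$ along a sequence
$\varepsilon\to0+$. Equation \eqref{z} reads
\[
(\p_t+\sigma-c\p_y)^2\zeta=B(\zeta+e^{-\sigma t}N).
\]
The Abel means of $\zeta_t$ and $\zeta_{tt}$ tend to zero, by integration by parts.
By \eqref{tail} and Assumption~\ref{A}, the difference
$e^{-\sigma t}N-2\varphi(\zeta+Ae^{\kappa_1y})$ is bounded in $L^2$ and tends weakly to zero
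as $t\to-\infty$. Hence
\[
(\sigma-c\p_y)^2w=B(w+2\varphi V),\qquad V:=w+Ae^{\kappa_1y}.
\]
The function $e^{\kappa_1y}$ solves \eqref{V} with $\varphi$ replaced by $0$, since
$(\sigma-c\kappa_1)^2(1-\kappa_1^2)=\kappa_1^2$. Applying $1-\p_y^2$, we obtain \eqref{V}.

{\bf Step 2: A Laplace identity.}
For $f\in L^2\cap L^2_b$ and $0<\Re\lambda<b$, let
$\hat f(\lambda)=\int e^{-\lambda x}f\,dx$. Then $\widehat{Bf}=\Omega^2\hat f$, and by \eqref{z},
\[
\p_t\Big[e^{-\Omega t}\big(\hat z_t+\Omega\hat z\big)\Big]=\Omega^2e^{-\Omega t}\hat N .
\]
For $0<\mu<b$ we have the interpolation inequalities
\[
\int e^{-\mu y}|f|\,dy\le C_\mu\norm{f}^{1-\mu/b}\norm{f}_{b,ct}^{\mu/b},\qquad
\int e^{-\mu y}|f|^2\,dy\le\norm{f}^{2-\mu/b}\norm{f}_{b,ct}^{\mu/b}.
\]
By the first one, Assumption~\ref{A} and Lemma~\ref{l-past}, the expression in brackets is
\[
O\big(e^{(\sigma(1-\mu/b)-c\mu-\Omega(\mu))t}\big)\qquad\text{at }\lambda=\mu .
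\]
For small $\mu>0$ it tends to zero as $t\to-\infty$. Thus
\begin{equation}\label{lap}
\hat z_t(\lambda,0)+\Omega(\lambda)\hat z(\lambda,0)
=\Omega(\lambda)^2\int_{-\infty}^0e^{-\Omega(\lambda)t}\hat N(\lambda,t)\,dt
\end{equation}
for small $\lambda>0$.

By the second inequality, $\int e^{-\mu y}z^2\,dy=O(e^{(2-\mu/b)\sigma t})$. Also
$\norm{e^{-\mu y}R_1}=O(e^{\mu(c_2-c_1)t})$. Together with \eqref{tail}, this gives
\begin{equation}\label{N}
e^{-\sigma t}\int e^{-\mu y}\big|N-2e^{\sigma t}\varphi\,(\zeta+Ae^{\kappa_1y})\big|\,dy\to0,
\qquad t\to-\infty,
\end{equation}
uniformly for $\mu$ in compact subsets of $(0,\mu_0]$. In view of Lemma~\ref{l-free}, the
integrand in \eqref{lap} is therefore $O(e^{(\sigma-c\mu-\Omega(\mu))t})$, where
$\mu=\Re\lambda$. So the right-hand side of \eqref{lap} is holomorphic for
$0<\Re\lambda<\mu_0$. The left-hand side is holomorphic for $0<\Re\lambda<b$.
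Hence \eqref{lap} holds for all $\lambda\in(0,\mu_0)$.

{\bf Step 3: Absence of the pole.}
For $\varepsilon$ in our sequence, define $\mu<\mu_0$ by
$\sigma-c\mu-\Omega(\mu)=\varepsilon$. Multiply \eqref{lap}, taken at $\lambda=\mu$,
by $\varepsilon$. The left-hand side tends to zero, because $\mu_0<b$. By \eqref{N},
the right-hand side equals
\[
2\Omega(\mu)^2\int e^{-\mu y}\varphi\,(w_\varepsilon+Ae^{\kappa_1y})\,dy+o(1).
\]
Since $e^{-\mu y}\varphi\to e^{-\mu_0y}\varphi$ in $L^2$, we obtain \eqref{orth}.
\end{proof}

\section{Continuation to the poles of the profile}\label{s-cx}

\subsection*{The rescaled equation}
Put
\[
\xi=\kappa y,\qquad m=\kappa^{-2}>1,\qquad
\alpha=\frac{\kappa_1}{\kappa},\qquad s=\frac{\sigma}{c\kappa}=\alpha\Big(1-\frac{c_1}{c_2}\Big),
\]
so that $0<s<\alpha<1$. Equation \eqref{V} becomes
\begin{equation}\label{E}
p(\p)V+(WV)''=0,\qquad W(\xi)=3\sech^2(\xi/2)=\frac{12e^\xi}{(1+e^\xi)^2},
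\end{equation}
where
\begin{equation}\label{poly}
p(\lambda)=(m-1)\lambda^2-(\lambda-s)^2(m-\lambda^2)
=\lambda^2\big((\lambda-s)^2-1\big)+ms(2\lambda-s).
\end{equation}
We have $p(-1)<0$, $p(0)<0$, $p(s)>0$, $p(1)>0$ and $p(\alpha)=0$.
Therefore the four roots of $p$ are real:
\[
-\gamma<-1,\qquad\delta\in(0,s),\qquad\alpha,\beta\in(s,1).
\]
The case $\alpha=\beta$ is allowed. By \eqref{mu0}, $\delta=\mu_0/\kappa$. The following
theorem contradicts Proposition~\ref{p-prof}, and so it implies Theorem~\ref{main}.

\begin{theorem}\label{t-ode}
Equation \eqref{E} has no solution with $V-e^{\alpha\xi}\in L^2(\R)$ and
$\int_\R e^{-\delta\xi}WV\,d\xi=0$.
\end{theorem}

In the rest of this section and in Section~\ref{s-pos}, we suppose that such a
solution $V$ exists.

\subsection*{Expansions at infinity}
In the variable $e^\xi$, equation \eqref{E} has regular singular points at $0$, $-1$,
$\infty$, and no other singular points. We use the Frobenius expansions at these points;
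see \cite[Chapter~4]{CL}. The exponents at $\xi=\pm\infty$ are the roots of $p$.

For $\lambda\in\{\delta,\alpha,\beta\}$ and $n\ge1$, we have $p(\lambda+n)>0$. So there
are solutions
\[
E_\lambda=e^{\lambda\xi}\Big(1+\sum_{n\ge1}a_{\lambda,n}e^{n\xi}\Big),\qquad\Re\xi<0.
\]
In the same way, there is a solution
$E_{-\gamma}=e^{-\gamma\xi}(1+\sum_{n\ge1}a_{-\gamma,n}e^{-n\xi})$ for $\Re\xi>0$.

\begin{lemma}\label{l-exp}
There are functions $f_\pm$ holomorphic in the unit disc, with $f_+(0)=1$,
and constants $d$, $d'$, $d''$, such that
\begin{align}
V&=e^{\alpha\xi}f_-(e^\xi)+d\begin{cases}E_\beta,&\beta\ne\alpha,\\
\xi E_\beta,&\beta=\alpha,\end{cases}&&\Re\xi<0,\label{left}\\
V&=e^{\alpha\xi}f_+(e^{-\xi})+(d'+d''\xi)E_{-\gamma},&&\Re\xi>0.\label{right}
\end{align}
Here $d''=0$ unless $\alpha+\gamma$ is an integer.
\end{lemma}

\begin{proof}
Consider the expansion at $+\infty$. The recursion that starts at the exponent $\alpha$ can
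meet another root only at $\alpha-n=-\gamma$, and this accounts for $d''$.
Since $\alpha<1$, only the leading term of each Frobenius solution with a positive exponent
can fail to decay; the same holds for $\delta$ and $\beta$. The condition
$V-e^{\alpha\xi}\in L^2$ therefore excludes the solutions with leading terms
$e^{\delta\xi}$ and $e^{\beta\xi}$ (or $\xi e^{\alpha\xi}$, if $\beta=\alpha$).
This proves \eqref{right}.

At $-\infty$ the exponent $-\gamma$ is excluded. So $V$ equals the right-hand side of
\eqref{left} plus $d_0E_\delta$. Write $p(\lambda)=(\lambda-\delta)\tilde p(\lambda)$ and
$w=V-e^{\alpha\xi}$. Then
\[
\big(e^{-\delta\xi}\tilde p(\p)w\big)'=-e^{-\delta\xi}(WV)''.
\]
Integration over $\R$ gives $\tilde p(\delta)d_0=\delta^2\int e^{-\delta\xi}WV\,d\xi=0$.
Since $\delta$ is a simple root, $d_0=0$.
\end{proof}

\subsection*{The jump function}
The function $V$ is holomorphic for $|\Im\xi|<\pi$. It extends across the boundary
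of this strip, except at $\xi=\pm i\pi$. From now on, $x$ denotes the coordinate along the
boundary lines. Set
\begin{equation}\label{J}
V_\pm(x)=V(x\pm i\pi),\qquad J(x)=e^{-i\pi\alpha}V_+(x)-e^{i\pi\alpha}V_-(x),
\qquad x\in\R\setminus\{0\}.
\end{equation}
We have $W(x\pm i\pi)=-U(x)$, where
\[
U(x)=\frac{3}{\sinh^2(x/2)}=12\sum_{n\ge1}ne^{-n|x|}.
\]
By \eqref{poly}, each of $V_+$, $V_-$, $J$ solves the equation $p(\p)F=(UF)''$, that is,
\begin{equation}\label{F}
Y[F]''=ms(2F'-sF),\qquad Y[F]:=\big(1+U-(\p-s)^2\big)F .
\end{equation}
Note that $Y[F]=e^{sx}L(e^{-sx}F)$, where $L=-\p^2+1+U$. The odd function
\[
\chi=-\Big(\frac1{\sinh^2(x/2)}\Big)'
\]
satisfies
\begin{equation}\label{chi}
L\chi=0,\qquad\chi=8x^{-3}+O(x)\quad(x\to0),\qquad
\chi=4\sum_{n\ge1}n^2e^{-nx}\quad(x>0).
\end{equation}

\begin{lemma}\label{l-series}
There are constants $C_\pm\in\C$ and coefficients $g_n,k_n>0$ such that
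\[
J=C_-\sum_{n\ge0}g_ne^{(\beta+n)x}\quad(x<0),\qquad
J=C_+\sum_{n\ge0}k_ne^{-(\gamma+n)x}\quad(x>0).
\]
\end{lemma}

\begin{proof}
The terms with $f_\pm$ in \eqref{left} and \eqref{right} cancel in \eqref{J}. We have
\[
E_\beta(x\pm i\pi)=e^{\pm i\pi\beta}g(x),\qquad
g=\sum_{n\ge0}g_ne^{(\beta+n)x},\qquad g_0=1 .
\]
If $\beta=\alpha$, the terms $xg(x)$ also cancel. So $J$ is a multiple of $g$ for $x<0$.
Equation \eqref{F} gives
\[
p(\beta+n)\,g_n=12(\beta+n)^2\sum_{l=1}^nl\,g_{n-l},\qquad n\ge1 .
\]
Since $p(\beta+n)>0$, all $g_n$ are positive. The argument for $x>0$ is the same.
It uses $p(-\gamma-n)>0$, and the terms containing the factor $x$ cancel because
$\alpha+\gamma$ is an integer when $d''\ne0$.
\end{proof}

\begin{lemma}\label{l-local}
There is $a\in\C$ such that $J=ae^{sx}\chi+O(1)$ as $x\to0$ from either side.
If $a=0$, then $J(x)\to0$ as $x\to0$. Moreover,
\begin{equation}\label{id}
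\int_\R(2-sx)\big(J-ae^{sx}\chi\big)\,dx=a\,\frac{4\pi^2s^3}{\sin^2\pi s}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: Expansion at the pole.}
The point $x=0$ is a regular singular point of \eqref{F}, with the indicial polynomial
$(r+3)(r-2)(r-3)(r-4)$. Hence every solution in a half-disc centered at $0$ has the form
\[
x^{-3}Q(x)+O(|x|^{3/2}),
\]
where $Q$ is a polynomial of degree at most $4$ that depends linearly on $Q(0)$.
By \eqref{chi}, the function $e^{sx}\chi$ satisfies \eqref{F} up to an error $O(x^{-4})$.
Such an error affects only the coefficients of $x^r$ with $r\ge0$.

The function $V_+$ is holomorphic in a lower half-disc, and $V_-$ in an upper one.
In these half-discs, up to the real axis,
\begin{equation}\label{Vpm}
V_\pm=a_\pm e^{sx}\chi+O(1).
\end{equation}
This gives the first two claims, with $a=e^{-i\pi\alpha}a_+-e^{i\pi\alpha}a_-$.

{\bf Step 2: Primitives.}
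Put $\vartheta=x-4/s$ and
\[
\mathcal P[F]=(ms)^{-1}\big(\vartheta\,Y[F]'-Y[F]\big)-2\vartheta F .
\]
For every solution $F$ of \eqref{F},
\[
\mathcal P[F]'=(-s\vartheta-2)F=(2-sx)F .
\]
Since $(2-sx)e^{sx}=2+sx+O(x^3)$, the function $(2-sx)e^{sx}\chi$ has zero residue
at $0$. So it has a meromorphic primitive $X$ in the strip $|\Im x|<2\pi$.

By \eqref{Vpm}, the function $\mathcal P[V_\pm]-a_\pm X$ has a bounded derivative in the
corresponding half-disc. It therefore has the same limit as $x\to0+$ and as $x\to0-$.
Hence $\mathcal P[J]-aX$ extends continuously to $x=0$. By Lemma~\ref{l-series},
$\mathcal P[J]\to0$ as $x\to\pm\infty$. Thus the left-hand side of \eqref{id} equals
\[
-a\big(X(+\infty)-X(-\infty)\big)=-a\int_{\R+i\pi}(2-sx)e^{sx}\chi\,dx .
\]

{\bf Step 3: The explicit integral.}
We have $\chi(\xi+i\pi)=(\sech^2(\xi/2))'$ and
$\int_\R e^{s\xi}\sech^2(\xi/2)\,d\xi=4\pi s/\sin\pi s$. So
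\[
I(s):=\int_{\R+i\pi}e^{sx}\chi\,dx=-4\pi s^2(\cot\pi s+i).
\]
The integral in Step~2 is $2I(s)-sI'(s)=-4\pi^2s^3/\sin^2\pi s$.
\end{proof}

\section{Presence of the backward wave}\label{s-pos}

\subsection*{Vanishing of the jump}

\begin{proposition}\label{p-jump}
$J\equiv0$.
\end{proposition}

\begin{proof}
If $a=0$, then $J(x)\to0$ as $x\to0$. A series in Lemma~\ref{l-series} with
positive coefficients cannot tend to zero there. Hence $C_\pm=0$, as claimed.

Suppose that $a\ne0$, and set $j=a^{-1}e^{-sx}J$. Then $j-\chi$ is bounded near $0$.
Comparing signs near $x=0$, we see that $C_+/a>0$ and $C_-/a<0$. Thus on each half-line
\[
e^{sx}j=\sum_{n\ge0}h_ne^{\lambda_nx},\qquad
\begin{cases}h_n>0,\ \ \lambda_n=-\gamma-n,&x>0,\\
h_n<0,\ \ \lambda_n=\beta+n,&x<0.\end{cases}
\]
In particular, $j>0$ for $x>0$. The function $Y[e^{sx}j]$ decays at infinity, so we
may integrate \eqref{F} twice. Since $\beta>s$, we obtain
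\[
e^{sx}Lj=ms\sum_{n\ge0}\frac{2\lambda_n-s}{\lambda_n^2}\,h_ne^{\lambda_nx}<0,
\qquad x\ne0 .
\]
For $\varepsilon>0$, the function $f=j-\chi-\varepsilon|\chi|$ therefore satisfies $Lf<0$.
It tends to $-\infty$ at $x=0$ and to zero at $\pm\infty$. It cannot have a positive
maximum, since $1+U>0$. Letting $\varepsilon\to0$, we conclude that
\[
j\le\chi\quad(x\ne0),\qquad 0\le\chi-j\le\chi\quad(x>0).
\]

Now divide \eqref{id} by $a$. The integrand $(2-sx)e^{sx}(j-\chi)$ is nonpositive for
$x<2/s$. Using \eqref{chi} on the remaining interval, we get
\[
\frac{4\pi^2s^3}{\sin^2\pi s}
\le\int_{2/s}^\infty(sx-2)e^{sx}\chi\,dx
=\sum_{n\ge1}\frac{4n^2s\,e^{2-2n/s}}{(n-s)^2}
\le4s^3\sum_{n\ge1}\frac1{(n-s)^2}.
\]
The last step uses $\tau e^{1-\tau}\le1$ with $\tau=n/s$. This is impossible, because
$\pi^2/\sin^2\pi s=\sum_{n\in\mathbb Z}(n-s)^{-2}$.
\end{proof}

\subsection*{Exclusion of elementary solutions}

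\begin{proof}[Proof of Theorem~\ref{t-ode}]
By Proposition~\ref{p-jump}, the function $e^{-\alpha\xi}V(\xi)$ takes the same values on
the two boundary lines of the strip. So it equals $f(e^\xi)$, where $f(\omega)$ is
holomorphic in $\C\setminus\{0,-1\}$. By \eqref{left} and the inequality $\beta-\alpha>-1$, the
singularity at $0$ is removable. By \eqref{right}, $f(\infty)=1$. By \eqref{Vpm},
$f$ has at most a pole of order $3$ at $-1$.

Thus $12\omega f(\omega)/(1+\omega)^2$ is a nonzero linear combination of the functions
$(1+\omega)^{-l}$, $1\le l\le5$. It follows that
\[
WV=\sum_{n\ge0}(-1)^nG(\alpha+n)e^{(\alpha+n)\xi},\qquad\xi<0,
\]
with a nonzero polynomial $G$ of degree at most $4$. We substitute
$V=\frac1{12}(e^\xi+2+e^{-\xi})WV$ in \eqref{E} and compare coefficients. This gives
\[
p(\lambda)\big(G(\lambda+1)-2G(\lambda)+G(\lambda-1)\big)=12\lambda^2G(\lambda)
\]
for $\lambda=\alpha+n$, $n\ge1$, and hence for all $\lambda$. Since $p(0)\ne0$, the
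polynomial $p$ divides $G$. So $G$ is a constant multiple of $p$, and the second
difference of $p$ must equal $12\lambda^2$. However, by \eqref{poly},
\[
p(\lambda+1)-2p(\lambda)+p(\lambda-1)=12\lambda^2-12s\lambda+2s^2 ,
\]
and $s>0$. This contradiction proves the theorem.
\end{proof}

Proposition~\ref{p-prof} and Theorem~\ref{t-ode} show that \eqref{norad} is
impossible. The proof of Theorem~\ref{main} is complete.

\appendix
\section{The rate of convergence}\label{s-rate}

Here we prove Proposition~\ref{p-rate}. We pass to limits of time translates
and locate their spectrum in time. This technique was used by Komech and Komech
\cite{KK} for Klein--Gordon fields. Put $R=R_1+R_2$ and
$n(t)=\norm{z(t)}+\norm{z_t(t)}$. We use equation \eqref{z} and the bound
$\norm{R_1R_2}_{H^1}\le Ce^{\sigma t}$.

{\bf Step 1: Regularity.}
Since $B=K-1$, we have
\begin{align*}
z_{tt}+(1+2R+z)z&=K(z+N)-2R_1R_2,\\
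(z_x)_{tt}+(1+2R+2z)z_x&=\p_xK(z+N)-2R_xz-2(R_1R_2)_x .
\end{align*}
The right-hand sides are bounded in $L^2$ by $C(n(t)+e^{\sigma t})$. For fixed $x$,
these are harmonic oscillators perturbed by coefficients that are integrable over
$t\le0$, uniformly in $x$. Their propagators are uniformly bounded. Solving from
$t=-\infty$, we obtain
\begin{equation}\label{reg}
\norm{z(t)}_{H^1}+\norm{z_t(t)}_{H^1}\le C\int_{-\infty}^t\big(n(\tau)+e^{\sigma\tau}\big)\,d\tau .
\end{equation}
So it suffices to prove that $e^{-\sigma t}n(t)$ is bounded for $t\le0$. Suppose it is not.

{\bf Step 2: Choice of times.}
Let $\theta_*\in(0,\sigma]$ be the supremum of all $\theta$ with $n(t)=O(e^{\theta t})$.
Set $f(t)=\log n(t)-\theta_*t$, so that $\limsup_{t\to-\infty}f(t)/|t|=0$.
Choose $\tau_k\le-k^2$ with $f(\tau_k)/|\tau_k|\to0$. If $\theta_*=\sigma$, we also
require $f(\tau_k)\to+\infty$. Put
\[
\varepsilon_k=\frac{k+4|f(\tau_k)|}{|\tau_k|}\to0,
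\]
and let $t_k$ maximize $f(t)-\varepsilon_k|t-\tau_k|$ over $t\le0$. Then
\begin{equation}\label{peak}
n(t_k+t)\le n(t_k)\,e^{\theta_*t+\varepsilon_k|t|},\qquad t\le|t_k|,
\end{equation}
and $f(t_k)\ge f(\tau_k)+\varepsilon_k|t_k-\tau_k|$. So for each $k$, either
$f(t_k)\ge k/2$, or $|t_k|\ge|\tau_k|/2$ and $f(t_k)\ge f(\tau_k)$. It follows that
\begin{equation}\label{big}
t_k\to-\infty,\qquad e^{-\sigma t_k}n(t_k)=e^{f(t_k)+(\sigma-\theta_*)|t_k|}\to\infty .
\end{equation}

{\bf Step 3: The limit trajectories vanish.}
For $j=1,2$, define
\[
\zeta_{j,k}(y,t)=z\big(y+c_j(t_k+t),\,t_k+t\big)/n(t_k).
\]
By \eqref{reg}--\eqref{big}, these functions are bounded in $H^1$, and their time
derivatives are bounded in $L^2$, locally uniformly in $t$. Along a subsequence, they
converge in $L^2_{\rm loc}$, locally uniformly in $t$. By \eqref{z}, \eqref{peak} and
\eqref{big}, the limits satisfy
\[
(\p_t-c_j\p_y)^2\zeta_j=B\big((1+2\varphi_{c_j})\zeta_j\big),\qquad
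\norm{\zeta_j(t)}\le e^{\theta_*t},\qquad t\in\R .
\]
For $\Re\lambda>0$, consider
\[
\mathcal L_j(\lambda)=(\lambda-c_j\p_y)^2-B(1+2\varphi_{c_j}):\ L^2\to H^{-2}.
\]
It is a compact perturbation of the invertible multiplier $(\lambda-c_j\p_y)^2-B$, and it is
injective by spectral stability. So it is invertible, with an inverse holomorphic
in $\lambda$. The Fourier transform in time of $e^{-\theta_*t}\zeta_j\in L^\infty(\R,L^2)$ is
a distribution in the frequency $\omega$ that is annihilated by
$\mathcal L_j(\theta_*+i\omega)$. Hence $\zeta_j=0$.

{\bf Step 4: Conclusion.}
On $L^2\times L^2$, the group $S(t)$ grows at most linearly, and
$\norm{S(t)(0,Bg)}\le C\norm{g}$. Duhamel's formula from $t=-\infty$ gives
\[
1\le\frac{C}{n(t_k)}\int_{-\infty}^0\norm{N(t_k+t)}\,dt .
\]
The contributions of $z^2$ and $R_1R_2$ to the right-hand side tend to zero, by
\eqref{peak} and \eqref{big}. The contribution of $R_jz$ is at most
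$C\int_{-\infty}^0\norm{\varphi_{c_j}\zeta_{j,k}(t)}\,dt$. It tends to zero by Step~3,
\eqref{peak} and dominated convergence. This contradiction proves
Proposition~\ref{p-rate}.

\end{document}
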